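\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\mg{\mathfrak g}\def\mh{\mathfrak h}\def\mb{\mathfrak b}
\def\mn{\mathfrak n}\def\mc{\mathfrak c}\def\mfp{\mathfrak p}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\e{\varepsilon}
\def\la{\langle}\def\ra{\rangle}\def\B{\mathcal B}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\begin{center}
{\Large\bf Adjoint cohomology and prolongations\\ of nilradicals in Kac--Moody algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\mn$ be the nilradical of a Borel subalgebra in a Kac--Moody algebra $\mg$ of indefinite type. We prove that $H^k(\mn,\mn)$ is finite dimensional for every $k$, and we determine it in all degrees when the Cartan matrix is symmetric. Degree one is Moody's conjecture, proved by Morita and Zhao. For symmetrizable $\mg$ we determine $H^*(\mn,\mg)$ in all degrees. This is Kostant's theorem for the adjoint module, which is not a highest weight module. It gives linear inequalities for imaginary root multiplicities, and it determines the Tanaka prolongation of $\mn$, which always properly contains $\mg$ modulo its center.

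\medskip\noindent\emph{Keywords}: Kac--Moody algebra, nilradical, adjoint cohomology, deformation, prolongation

\noindent\emph{Mathematics Subject Classification} 2020: 17B56, 17B67, 17B40.
\end{abstract}

\section{Introduction}

Throughout, $F$ is a field of characteristic $0$ and $A=(a_{ij})_{i,j\in I}$ is an indecomposable generalized Cartan matrix (GCM) \emph{of indefinite type}. Take a realization $(\mh,\{\a_i\},\{\a_i^\vee\})$ with $\a_j(\a_i^\vee)=a_{ij}$. Let $\mg$ be the Lie algebra generated by $\mh,e_i,f_i$ subject to the Chevalley--Serre relations. It is the Kac--Moody algebra of \cite{K1}, by \cite{GK} for symmetrizable $A$ and by \cite{CSY} in general; we need only the former result. Write $\mg=\mn^-\oplus\mh\oplus\mn$ and $\mb=\mh\oplus\mn$, and let $\mc$ be the center of $\mg$.

We denote by $Q$, $\Delta^+$ and $W$ the root lattice, the positive roots and the Weyl group, by $\ell$ the length, and by $\hgt$ the height. Weights carry the dominance order and $W$ carries the Bruhat order. Fix $\rho$ with $\rho(\a_i^\vee)=1$ for all $i$. The set $\Phi_v=\{\g\in\Delta^+\mid v^{-1}\g<0\}$ consists of $\ell(v)$ real roots, whose sum is $\rho-v\rho$. Put
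$$C=\{\b\in\Delta^+\mid \b(\a_i^\vee)\le0\text{ for all }i\in I\}.$$
The irreducible module with highest weight $\lambda$ is $L(\lambda)$.

The groups $H^k(\mn,\mn)$ control the derivations, deformations and obstructions of $\mn$. In finite type, Kostant's theorem \cite{Ko} gives $H^*(\mn,\mg)$, Leger and Luks \cite{LL} computed $H^k(\mn,\mn)$ for $k\le2$, and Tolpygo \cite{To} treated $k=3$ and the classical series. The affine case was studied through the loop realization by Feigin and Fialowski \cite{FF,F1,F2}. In indefinite type there is no such realization, and the Casimir operator behind the theorem of Garland and Lepowsky \cite{GL} does not act on $\mg$. Here Morita and Zhao \cite{MZ} proved Moody's conjecture $\Der(\mn)=\ad(\mb)|_{\mn}$ by direct computation. As far as we know, no higher degree has been determined.

In this paper we treat all degrees. There are three results.

\emph{(I) The groups $H^k(\mn,\mn)$.} For every $A$ they are the cohomology of a complex whose basis is the set of pairs $(v,\g)$ with $\pm\g\in\Phi_v$. So they are finite dimensional, and the imaginary root spaces drop out (Theorem \ref{T1}). Moody's conjecture follows at once, and we obtain $H^2(\mn,\mn)$ explicitly (Theorem \ref{T2}). For symmetric $A$, for instance $E_{10}$ and $E_{11}$, we index a weight basis of $H^k(\mn,\mn)$ for every $k$ (Theorem \ref{T3}).

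\emph{(II) The groups $H^k(\mn,\mg)$.} Let $A$ be symmetrizable. Let $\B_\b$ be the space of $\mn$-invariant symmetric bilinear forms on $\mn$ that vanish on $\mg_\g\times\mg_{\g'}$ unless $\g+\g'=\b$. Then (Theorem \ref{T4})
\begin{equation}\label{main}
H^k(\mn,\mg)\simeq \mc\otimes H^k(\mn,F)\ \oplus\ \bigoplus_{\b\in C}\B_\b\otimes H^{k-1}(\mn,L(-\b)),
\end{equation}
\begin{equation}\label{dimB}
\dim\B_\b=\sum_{v\in W}(-1)^{\ell(v)+1}\dim\mn_{\b+v\rho-\rho}\qquad(\b\in C).
\end{equation}
In particular the alternating sum of root multiplicities in (\ref{dimB}) is never negative.

\emph{(III) The prolongation of $\mn$.} A finite dimensional simple Lie algebra of rank at least $3$ is the Tanaka prolongation of its nilradical \cite{Y}. This fails for every symmetrizable $A$ of indefinite type. The prolongation is an extension of $\bigoplus_\b\B_\b\otimes L(-\b)$ by $\mg/\mc$, and it is a simple Lie algebra if $A$ is nonsingular (Theorem \ref{T5}). Its new elements are the analogues of the Virasoro derivations of negative degree of a loop algebra. Particular extensions of the adjoint module by highest weight modules have appeared in work on tensor hierarchy algebras \cite{BKS,CP}.

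In Sections 2 and 3, $A$ need not be symmetrizable. The tools there are the Bernstein--Gelfand--Gelfand resolution and Demazure's rank one argument \cite{D}. In Section 4 we use a Nakano identity, following Teleman \cite{Te}, Fishel, Grojnowski and Teleman \cite{FGT}, and Slofstra \cite{S}. The difficulty is that the invariant form is indefinite on $\mh$, and we overcome it with an identity that Kac used for quivers \cite{K2}. Section 5 contains the prolongation.

\section{Cohomology of $\mn$ with integrable coefficients}

For $v\in W$ let $P_v$ be the Verma module with \emph{lowest} weight $\rho-v\rho$. It is free over $U(\mn)$ on a generator $p_v$. We use the following facts, valid for every GCM (\cite{Ku1}, \cite[Ch.~IX]{Ku2}; see \cite{RW} for the symmetrizable case). Each $P_v$ embeds in $P_1$, uniquely up to a scalar, and $P_{v'}\subset P_v$ if and only if $v\le v'$. There is an exact sequence
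$$\cdots\to\bigoplus_{\ell(v)=k}P_v\to\cdots\to P_1\to F\to0,$$
whose component $P_{v'}\to P_v$ is $\pm$ the inclusion if $v<v'$ and is zero otherwise. If $s_jv>v$, then $p_{s_jv}$ is proportional to $e_j^ap_v$, where $a=v\rho(\a_j^\vee)$.

Let $V$ be a $\mb$-module that is a sum of weight spaces with weights in $Q$. The resolution is of finite type, so $H^k(\mn,V)$ is the direct sum of its weight spaces. For $\mu\in\rho+Q$ we write $H^k(V;\mu)$ for the one of weight $\mu-\rho$. It is the cohomology of the complex
$$K^k(V;\mu)=\bigoplus_{\ell(v)=k}V_{\mu-v\rho}.$$
For $v<v'$ with $\ell(v')=\ell(v)+1$, we denote by $\theta(\mu;v,v'):\mg_{\mu-v\rho}\to\mg_{\mu-v'\rho}$ the component of the differential for $V=\mg$.

\begin{lem}\label{refl}
Let $M,V$ be weight modules over $\mb+Ff_j$ on which $e_j$ and $f_j$ are locally nilpotent. Let $\Ext^k(M,V;\mu)$ be the cohomology of the cochains of weight $\mu-\rho$ in $\Hom(\Lambda^*\mn\otimes M,V)$, and put $c=\mu(\a_j^\vee)$. If $c=0$, these groups vanish. If $c>0$, then
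$$\Ext^k(M,V;\mu)\simeq\Ext^{k+1}(M,V;s_j\mu)\qquad(k\in\mathbb Z),$$
naturally in $M$.
\end{lem}

\begin{proof}
Write $\mn=Fe_j\ltimes\mathfrak u$, where $\mathfrak u$ is the sum of the other positive root spaces. Let $X_\nu$ be the part of weight $\nu$ of the complex $\Hom(\Lambda^*\mathfrak u\otimes M,V)$. The cochain complex of $\mn$ in weight $\nu$ is the cone of $e_j:X_\nu\to X_{\nu+\a_j}$.

Let $Y$ be a locally finite $\mathfrak{sl}_2$-module. For $c\ge0$ the map $e:Y_{c-1}\to Y_{c+1}$ is surjective, and it is bijective if $c=0$. For $c>0$ the map $e:Y_{-c-1}\to Y_{-c+1}$ is injective, and $f^{c-1}$ identifies the kernel of the first map with the cokernel of the second. These statements are preserved by direct products. Since $\Lambda^k\mathfrak u\otimes M$ is a direct sum of finite dimensional modules over $\mh+Fe_j+Ff_j$, they hold for $X$. Finally $f_j$ commutes with the differential of $X$.
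\end{proof}

Take $M=F$ and let $V$ be an integrable $\mg$-module. Induction on $k$ shows that $H^k(V;\mu)=0$ unless $\mu=w(\lambda+\rho)$ with $\lambda$ dominant, and that in this case
\begin{equation}\label{bott}
H^k(V;w(\lambda+\rho))\simeq H^{k-\ell(w)}(V;\lambda+\rho).
\end{equation}

\begin{lem}\label{transport}
Let $v'=vs_i>v$ and $s_jv<v$. Suppose that $\mu(\a_j^\vee)\ge0$, or that neither $s_j\mu-v\rho$ nor $s_j\mu-v'\rho$ is a weight of $\mg$. Then $\theta(\mu;v,v')\ne0$ if and only if $\theta(s_j\mu;s_jv,s_jv')\ne0$.
\end{lem}

\begin{proof}
Put $v_1=s_jv$ and $v_1'=s_jv'$. Then $v_1'=v_1s_i>v_1$ and $v_1'<v'$. Put $c=\mu(\a_j^\vee)$ and $a=v_1\rho(\a_j^\vee)>0$.

\textbf{Case 1}: $c\ge0$. If $\varphi\in\Hom_\mn(P_{v_1},\mg)$ has weight $\mu-\rho$, then $f_j^c\cdot\varphi$ is again $\mn$-linear, of weight $s_j\mu-\rho$. We can also restrict $\varphi$ to $P_v$. After evaluation at the generators these two operations are
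$$f_j^c:\mg_{\mu-v_1\rho}\to\mg_{s_j\mu-v_1\rho},\qquad e_j^a:\mg_{\mu-v_1\rho}\to\mg_{\mu-v\rho}.$$
The source has $\mathfrak{sl}_2$-weight $c-a$. So both maps are surjective, and both have as kernel the part lying in components of highest weight less than $c+a$. The same holds for $v_1',v'$. Both operations commute with restriction to the primed modules. Thus the two maps in the statement are the same quotient of $\theta(\mu;v_1,v_1')$.

\textbf{Case 2}: $c<0$. Lemma \ref{refl} applies to $M=P_{v_1}/P_v$. By hypothesis $\mg_{s_j\mu-v\rho}=0$, and hence $\mg_{\mu-v_1\rho}=0$. The free resolution $0\to P_v\to P_{v_1}\to M\to0$ therefore gives
$$\mg_{s_j\mu-v_1\rho}=\Ext^0(M,\mg;s_j\mu)\simeq\Ext^1(M,\mg;\mu)=\mg_{\mu-v\rho}.$$
The same holds for $M'=P_{v_1'}/P_{v'}$. Naturality for the map $M'\to M$ proves the claim.
\end{proof}

We will use the following observation:
\begin{equation}\label{simple}
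\rho-y\rho\text{ is a root only if $y$ is a simple reflection.}
\end{equation}
Indeed, $y^{-1}$ sends such a root to $y^{-1}\rho-\rho<0$. So it belongs to $\Phi_y$, and it is also the sum of $\Phi_y$.

Call $\mu$ \emph{inner} if $w\mu\le\rho$ for all $w\in W$, and \emph{outer} otherwise.

\begin{lem}\label{inner}
{\rm(a)} Suppose that $\g=\mu-v\rho$ is a weight of $\mg$. Then $v^{-1}\g\le0$ if $\mu$ is inner, and $v^{-1}\g>0$ if $\mu$ is outer.

{\rm(b)} Let $\lambda\ne0$ be dominant. Then $K(\mb;\lambda+\rho)=0$, and $K(\mg;\lambda+\rho)=0$ unless $-\lambda\in C$.

{\rm(c)} $H^*(\mg;\rho)=H^*(\mb;\rho)=\mc$, placed in degree $0$, and $H^*(\mg/\mc;\rho)=0$.

{\rm(d)} If $\mu$ is outer, then $H^*(\mg;\mu)=0$.
\end{lem}

\begin{proof}
(a) Put $\eta=v^{-1}\g$, so that $\mu=v(\rho+\eta)$. If $\eta>0$, then $\mu$ is outer. If $\eta$ is zero or a negative imaginary root, then $w\rho+w\eta\le\rho$ for all $w$. If $\eta$ is a negative real root, then $\rho+\eta$ lies on the segment from $\rho$ to $s_\eta\rho$, so again all its conjugates are $\le\rho$.

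(b) Put $\mu=\lambda+\rho$ and suppose that $\g=\mu-v\rho$ is a weight of $\mg$. Then $\nu=x\mu-\rho$ is a weight for $x=v^{-1}$. If $s_ix<x$, then $\nu(\a_i^\vee)\le-2$, and $s_ix\mu-\rho$ lies on the $\a_i$-string between $\nu$ and $s_i\nu$. By induction $\lambda$ is a weight of $\mg$. In indefinite type no positive root is dominant \cite[Theorem 4.3]{K1}. So $-\lambda\in C$, and $\mu$ is inner by (a).

Since $\mu\notin W\rho$, we have $\g\ne0$. If $\g>0$, then $\g\in\Phi_v$ by (a). From $1\le\mu(\g^\vee)=v\rho(\g^\vee)+2$ we get $v\rho(\g^\vee)=-1$. Then $\mu=s_\g v\rho$, a contradiction.

(c) By (\ref{simple}), the complex for $\mg$ and for $\mb$ is $\mh\to\bigoplus_i\mg_{\a_i}$. This map is surjective with kernel $\mc$.

(d) By (\ref{bott}) we may assume that $\mu=\lambda+\rho$ with $\lambda$ dominant. If the complex is nonzero, then $\lambda=0$ or $-\lambda\in C$, and $\mu$ is inner by (a).
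\end{proof}

\section{Cohomology of $\mn$ with coefficients in $\mn$}

A \emph{cell} of sign $\e=\pm$ is a pair $(v,\g)$ with $\e\g\in\Phi_v$. Its \emph{degree} is $\ell(v)$ and its \emph{weight} is $\mu=v\rho+\g$. Put
$$K^+=\bigoplus_{\mu\text{ inner}}K(\mn;\mu),\qquad K^-=\bigoplus_{\mu\text{ outer}}K(\mg/\mn;\mu).$$
By Lemma \ref{inner}(a), $K^\e$ is the direct sum of the lines $\mg_\g$ over the cells $(v,\g)$ of sign $\e$. Its differential consists of the maps $\theta(\mu;v,v')$ between cells of equal weight. Let $w_k$ be the number of elements of length $k$ in $W$.

\begin{thm}\label{T1}
For every $A$ of indefinite type and every $k$,
$$H^k(\mn,\mn)\simeq H^k(K^+)\oplus H^{k-1}(K^-).$$
In particular $\dim H^k(\mn,\mn)\le kw_k+(k-1)w_{k-1}$, and $\Der(\mn)=\ad(\mb)|_\mn$.
\end{thm}

\begin{proof}
For outer $\mu$, Lemma \ref{inner}(d) and the long exact sequence give $H^k(\mn;\mu)\simeq H^{k-1}(\mg/\mn;\mu)$. This proves the formula. There are $kw_k$ cells of each sign in degree $k$. For $k=1$ the bound is $|I|$, and $\ad\mh$ already gives $|I|$ independent outer derivations.
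\end{proof}

\begin{thm}\label{T2}
For every $A$ of indefinite type,
$$\dim H^2(\mn,\mn)=|I|^2+\#\{(i,j)\mid a_{ij}\le-2\}+\#\{\{i,j\}\mid a_{ij}=a_{ji}=-1\}.$$
\end{thm}

\begin{proof}
The negative cells of degree $1$ are the $(s_i,-\a_i)$, of weight $\rho-2\a_i$. No other cell has this weight. They contribute $|I|$.

By (\ref{simple}), the cells of weight $x\rho$ are the $(xs_j,x\a_j)$ with $xs_j>x$. They have a common degree, so the differential vanishes on them. They include all positive cells of degree $1$, and they contribute $|I|(|I|-1)$ in degree $2$.

The other positive cells of degree $2$ are the $(s_is_j,\a_i)$ with $a=-a_{ij}>0$. Put $b=-a_{ji}$. The weight is $\mu=\rho-\a_j-a\a_i\notin W\rho$. Two of these cells have the same weight only if they are $(s_is_j,\a_i)$ and $(s_js_i,\a_j)$ with $a=b=1$.

Let $(v',\g)$ be a cell of degree $3$ and weight $\mu$. Then $\mu$ is an interior point of the segment from $v'\rho$ to $s_\g v'\rho$, and both ends are $\le\rho$. So $\rho-v'\rho$ is supported on $\{i,j\}$, and $v'\in\la s_i,s_j\ra$. The two roots of $\Phi_{v'}\setminus\{\g\}$ add up to $\a_j+a\a_i$. We have
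$$\Phi_{s_is_js_i}=\{\a_i,\ \a_j+a\a_i,\ b\a_j+(ab-1)\a_i\},$$
and symmetrically for $s_js_is_j$. So there is no such cell if $b\ge2$, and there is exactly one if $b=1$, with $v'=s_is_js_i$.

It remains to show that $\theta(\mu;s_is_j,v')\ne0$ if $b=1$. We have $\mu(\a_i^\vee)=1-a$ and $s_i\mu=\rho-\a_i-\a_j$. If $a\ge2$, then
$$s_i\mu-s_is_j\rho=a\a_i,\qquad s_i\mu-v'\rho=(2a-1)\a_i+\a_j$$
are not roots. So Lemma \ref{transport} applies to $s_i$ for every $a$. It then applies to $s_j$, since $s_i\mu(\a_j^\vee)=0$. We arrive at $\ad e_i:\mg_{-\a_i-\a_j}\to\mg_{-\a_j}$, which is nonzero.
\end{proof}

For the rest of this section $A$ is symmetric, and $(\a_i|\a_j)=a_{ij}$. Then $(\rho|\g)=\hgt\g$. Real roots have norm $2$, and all other weights of $\mg$ have norm $\le0$.

\begin{lem}\label{one}
Let $(v,\g)$ be a cell of sign $\e$ and weight $\mu$. Let $\a$ be a real root with $(\mu|\a)=0$ and $m=(v\rho|\a)>0$. If $\e(\g+\a)>0$, then $m=1$.
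\end{lem}

\begin{proof}
Suppose that $m\ge2$. Since $(\g|\a)=-m$, the vector $\g+\a$ is a weight of $\mg$ of norm $4-2m\le0$. So all its $W$-conjugates have sign $\e$. Put $\a'=v^{-1}\a$, a positive root of height $m$.

If $\e=-$, then $v^{-1}\g+\a'>0$, a contradiction. If $\e=+$, put $\xi=-v^{-1}\g>0$. This root is not simple, because $\mu=v(\rho-\xi)$ is orthogonal to $\a$ and so is not in $W\rho$. Then $s_\xi(\a'-\xi)=\a'-(m-1)\xi$ has height at most $2-m\le0$, again a contradiction.
\end{proof}

\begin{lem}\label{edge}
Let $(v,\g)$ and $(s_\a v,\g')$ be cells of the same weight $\mu$, with $(v\rho|\a)>0$. Then $(\mu|\a)=0$, $(v\rho|\a)=1$ and $\g'=s_\a\g=\g+\a$. If $\a>0$, then $\ell(s_\a v)=\ell(v)+1$ and $\theta(\mu;v,s_\a v)\ne0$.
\end{lem}

\begin{proof}
We have $\g'=\g+m\a$ with $m=(v\rho|\a)$. Comparing norms gives $(\g|\a)=-m$, that is, $(\mu|\a)=0$. The vector $\g+\a$ lies between $\g$ and $\g'$, which have the same sign. So $m=1$ by Lemma \ref{one}. Hence $\a=v\a_i$ for some $i$, and $s_\a v=vs_i$.

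We now prove by induction on $\ell(v)$ that $\theta(\mu;v,vs_i)\ne0$ whenever $vs_i>v$ and both $\g=\mu-v\rho$ and $\mu-vs_i\rho$ are real roots. If $v=1$, the map is $\ad e_i$ on $\mg_\g$, and $(\g|\a_i)=-1$. Otherwise take $j$ with $a=-(v\rho|\a_j)>0$. If $c=-(\mu|\a_j)>0$, then $s_j\mu-v\rho=\g+c\a_j$ has norm $2+2ac>2$, so it is not a weight of $\mg$. The same holds for $vs_i$. Thus Lemma \ref{transport} always applies, and the induction is complete.
\end{proof}

For each $\mu$ that is orthogonal to some real root, choose a positive real root $\a_\mu$ of minimal height orthogonal to $\mu$. Call a cell $(v,\g)$ of weight $\mu$ \emph{essential} if $\mu$ is orthogonal to no real root, or if $\g$ and $s_{\a_\mu}\g$ have opposite signs. This is a finite test: by Lemma \ref{edge}, a cell can be inessential only if $\a_\mu=\pm v\a_i$ for some $i$.

\begin{thm}\label{T3}
Let $A$ be symmetric of indefinite type. Then $H^k(\mn,\mn)$ has a basis indexed by the essential positive cells of degree $k$ and the essential negative cells of degree $k-1$. The basis vector indexed by $(v,\g)$ has $\mh$-weight $v\rho+\g-\rho$.
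\end{thm}

\begin{proof}
We compute $K^\e$ in a fixed weight $\mu$. If $\mu$ is orthogonal to no real root, the differential is zero by Lemma \ref{edge}. Otherwise put $\a_*=\a_\mu$. The inessential cells fall into pairs $(v,\g)$, $(s_{\a_*}v,\g+\a_*)$ with $(v\rho|\a_*)=1$. We call these the lower and the upper cell.

\textbf{Claim 1}. \emph{If $(v,\g)$ is essential, there is no cell $(s_\a v,\g-\e\a)$ of weight $\mu$ with $\a>0$.}

Otherwise $(\mu|\a)=0$ and $\hgt\a_*\le\hgt\a<|\hgt\g|$. The root $s_{\a_*}\g=\g+(v\rho|\a_*)\a_*$ has sign $-\e$, so $(v\rho|{-\e\a_*})>0$. Hence $\g-\e\a_*$ is a weight of $\mg$, and its height shows that it has sign $\e$. Lemma \ref{one} gives $(v\rho|{-\e\a_*})=1$. Then $s_{\a_*}\g=\g-\e\a_*$ has sign $\e$, a contradiction.

Thus the essential cells span a quotient complex (if $\e=+$) or a subcomplex (if $\e=-$) with zero differential. The inessential cells span the corresponding subcomplex or quotient $K'$.

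\textbf{Claim 2}. \emph{$K'$ is acyclic.}

Consider the component of the differential $d$ from lower cells to upper cells. By Lemma \ref{edge}, each lower cell $(v,\g)$ maps nontrivially to its partner. Suppose it also maps nontrivially to an upper cell $(s_\a v,\g+\a)$ with $\a\ne\a_*$. Then
$$-1=(s_\a v\rho|\a_*)=1-(\a|\a_*),$$
so $\a-\a_*$ is a root, and it is positive by the choice of $\a_*$. The partner of that upper cell therefore has a root of greater height than $\g$. So this component of $d$ is triangular and bijective. If there are $r_k$ lower cells of degree $k$, we get $\operatorname{rank}d^k\ge r_k$, while $\dim K'^k=r_k+r_{k-1}$. This proves Claim 2.

The theorem now follows from Theorem \ref{T1}.
\end{proof}

\noindent\textbf{Remark 1}. If $A$ is symmetric with even entries, then $(\g|\a)=-1$ never occurs. So every cell is essential, and the bound in Theorem \ref{T1} is attained for all $k$. For $E_{10}$, Theorem \ref{T2} gives $\dim H^2(\mn,\mn)=109$.

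\medskip
\noindent\textbf{Remark 2}. By Lemma \ref{inner}(c) and the Hochschild--Serre spectral sequence, $H^k(\mb,\mb)\simeq\Lambda^k\mh^*\otimes\mc$ for all $k$. The case $k=1$ is in \cite[Theorem 5.1]{MZ}.

\section{Cohomology of $\mn$ with coefficients in $\mg$}

From now on $A$ is symmetrizable. Let $(\cdot|\cdot)$ be a standard invariant form, by which we identify $\mh$ with $\mh^*$. It also identifies $\mg/\mb$ with the graded dual $\mn^*$ of $\mn$. By Lemma \ref{inner}(b), for $\b\in C$ we have
\begin{equation}\label{dual}
H^k(\mg;\rho-\b)=H^k(\mn,\mn^*)_{-\b}=\bigl(H_k(\mn,\mn)_\b\bigr)^*.
\end{equation}
We fix $\b\in C$ and show that these groups vanish for $k\ge2$. Everything is defined over $\mathbb Q$, so for this purpose we may take $F=\mathbb R$.

Let $\sigma$ be the anti-automorphism that fixes $\mh$ and exchanges $e_i$ and $f_i$. Put $\la x,y\ra=(x|\sigma y)$. Then $\la[z,x],y\ra=\la x,[\sigma z,y]\ra$, and this form is positive definite on $\mn$ and $\mn^-$ \cite[Theorem 11.7]{K1}. Choose an orthonormal basis $\{x_a\}$ of $\mn$ with $x_a\in\mg_{\g_a}$, and put
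$$y_a=\sigma x_a,\qquad t_a=\hgt\g_a,\qquad N_{ab}^c=\la[x_a,x_b],x_c\ra.$$
Subscripts $+,0,-,\le0$ denote components in the triangular decomposition. We have
\begin{equation}\label{comp}
[y_a,x_b]_+=\sum_cN_{ac}^bx_c,\quad[y_a,x_b]_0=-\delta_{ab}\g_a,\quad[y_a,x_b]_-=\sum_cN_{bc}^ay_c.
\end{equation}

On $\Lambda^k\mn\otimes\mn$ we use the inner product for which the monomials $x_{a_1}\wedge\dots\wedge x_{a_k}\otimes x_c$ are orthogonal, with squared length $t_{a_1}\cdots t_{a_k}$. Let $\iota_a$ be contraction of the exterior factor with the dual of $x_a$. Its adjoint is $\iota_a^*=t_a^{-1}x_a\wedge$.

Define operators $\Gamma_z$ on $\mn$, linear in $z\in\mg$, by
$$\Gamma_{x_a}x_b=\frac{t_b}{t_a+t_b}[x_a,x_b],\qquad\Gamma_zx=[z,x]_+\quad(z\in\mh\oplus\mn^-).$$
Then $\Gamma_xx'-\Gamma_{x'}x=[x,x']$ for $x,x'\in\mn$. Let $\nabla_z$ act on $\Lambda\mn\otimes\mn$ as the derivation $\Gamma_z$ on the first factor plus $[z,\cdot]_+$ on the second. From the definitions, $\nabla_{x_a}^*=\nabla_{y_a}$, and the Chevalley--Eilenberg boundary is $\partial=\sum_a\nabla_{x_a}\iota_a$.

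For $u\in(\Lambda^k\mn\otimes\mn)_\b$ write
$$u_a=\iota_au=\sum_cu_{ac}\otimes x_c,\qquad q_{ab}=\sum_cN_{ab}^cu_c=\sum_dq_{ab,d}\otimes x_d.$$
All sums below are finite, since only indices with $\g_a\le\b$ contribute. The next identity is a form of the curvature computation in \cite{FGT,S}.

\begin{lem}\label{nakano}
We have
$$|\partial u|^2+|\partial^*u|^2=\sum_at_a^{-1}|\nabla_{y_a}u|^2+\frac12\sum_{r,c,d}|q_{dr,c}+q_{cr,d}|^2+H(u),$$
where
$$H(u)=\sum_{a,b}\Bigl(-(\g_a|\b-\g_a)\,|u_{ab}|^2+(\g_a|\g_b)\la u_{ab},u_{ba}\ra\Bigr).$$
\end{lem}

\begin{proof}
First, $|\partial u|^2=\sum_{a,b}\la\nabla_{y_a}\nabla_{x_b}u_b,u_a\ra$. Next, $\iota_b\iota_a^*+\iota_a^*\iota_b=t_a^{-1}\delta_{ab}$ and $\iota_b\nabla_{y_a}u=\nabla_{y_a}u_b+q_{ab}$. Hence
$$|\partial^*u|^2=\sum_at_a^{-1}|\nabla_{y_a}u|^2-\sum_{a,b}\la\nabla_{y_a}u_b+q_{ab},\nabla_{y_b}u_a+q_{ba}\ra.$$
Here $q_{ba}=-q_{ab}$. By (\ref{comp}), the two mixed terms in the last sum add up to
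$$\sum_{a,b}\la(\nabla_{[y_a,x_b]_+}+\nabla_{[y_a,x_b]_-})u_b,u_a\ra.$$
Put $R_{ab}=[\nabla_{y_a},\nabla_{x_b}]-\nabla_{[y_a,x_b]}$. Since $u_a$ has weight $\b-\g_a$, we obtain
\begin{equation}\label{step}
\begin{split}
|\partial u|^2+|\partial^*u|^2={}&\sum_at_a^{-1}|\nabla_{y_a}u|^2+\sum_{a,b}|q_{ab}|^2\\
&-\sum_a(\g_a|\b-\g_a)|u_a|^2+\sum_{a,b}\la R_{ab}u_b,u_a\ra.
\end{split}
\end{equation}
The operator $R_{ab}$ is a sum of two operators, one on each tensor factor.

On $\Lambda\mn$ it is the derivation extending $S_{ab}=[\Gamma_{y_a},\Gamma_{x_b}]-\Gamma_{[y_a,x_b]}$. For $y\in\mn^-$ and $x,x'\in\mn$ we have $\Gamma_{[y,x]}x'-\Gamma_{x'}\Gamma_yx=[[y,x],x']_+$. Therefore
$$S_{ab}x_c-S_{ac}x_b=\bigl([y_a,[x_b,x_c]]-[[y_a,x_b],x_c]+[[y_a,x_c],x_b]\bigr)_+=0.$$
It follows that $\sum_{b,c}S_{ab}x_c\wedge\iota_c\iota_bu=0$, so this part contributes nothing.

On the second factor $R_{ab}x=[x_b,[y_a,x]_{\le0}]_+$. By (\ref{comp}), this part contributes
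\begin{multline*}
\sum_{a,b,c,d}\la u_{bd},u_{ac}\ra\,\la[y_a,x_d]_{\le0},[y_b,x_c]_{\le0}\ra\\
=\sum_{a,b}(\g_a|\g_b)\la u_{ba},u_{ab}\ra+\sum_{r,c,d}\la q_{cr,d},q_{dr,c}\ra.
\end{multline*}
Substituting in (\ref{step}) gives the identity.
\end{proof}

\begin{lem}\label{quad}
Let $\g_0,\dots,\g_k$ be positive roots with sum $\b$, spanning a space of dimension $r$. For $z\in\mathbb R^{k+1}$ put $\xi=\sum_jz_j\g_j$ and
$$G(z)=(\xi|\xi)-\sum_j(\b|\g_j)z_j^2.$$
Then $G$ is positive semidefinite, of rank at least $r-1$.
\end{lem}

\begin{proof}
Let $\b_i,\xi_i,\g_{j,i}$ be the coefficients of $\a_i$, for $i$ in the support of $\b$. Expanding the squares verifies Kac's identity
$$(\xi|\xi)=\sum_i(\b|\a_i)\frac{\xi_i^2}{\b_i}-\sum_{i<i'}(\a_i|\a_{i'})\b_i\b_{i'}\Bigl(\frac{\xi_i}{\b_i}-\frac{\xi_{i'}}{\b_{i'}}\Bigr)^2.$$
By the Cauchy--Schwarz inequality, $\xi_i^2/\b_i\le\sum_j\g_{j,i}z_j^2$. Since $(\b|\a_i)\le0$, the first sum is at least $\sum_j(\b|\g_j)z_j^2$. So $G(z)\ge0$. The support of $\b$ is connected, so $G(z)=0$ forces $\xi\in\mathbb R\b$. This gives the bound on the rank.
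\end{proof}

\begin{lem}\label{vanish}
$H_k(\mn,\mn)_\b=0$ for $k\ge2$.
\end{lem}

\begin{proof}
Let $\partial u=\partial^*u=0$. We show that $u=0$. Write
$$u=\frac1{k!}\sum\phi(x_{a_1},\dots,x_{a_k};x_c)\,x_{a_1}\wedge\dots\wedge x_{a_k}\otimes x_c,$$
where $\phi$ is multilinear and alternating in its first $k$ arguments.

Consider a tuple $(a_0,\dots,a_k)$ of total weight $\b$. Abbreviate $\g_{a_j},t_{a_j}$ to $\g_j,t_j$, and put
$$\phi_j=(-1)^j\phi(x_{a_0},\dots,\widehat{x_{a_j}},\dots,x_{a_k};x_{a_j}),\qquad\kappa_j=-(\g_j|\b-\g_j).$$
The definition of $H$ gives
$$(k+1)!\,H(u)=\sum_{(a_0,\dots,a_k)}t_0\cdots t_k\sum_{j\ne m}\frac{\kappa_j\phi_m^2-(\g_j|\g_m)\phi_j\phi_m}{t_jt_m}.$$
Put $z_j=\phi_j/t_j$ and $S=\sum_j\kappa_j/t_j$. The form $G$ has diagonal entries $\kappa_j$ and off-diagonal entries $(\g_j|\g_m)$. So the inner sum equals
\begin{equation}\label{trace}
S\sum_jt_jz_j^2-G(z).
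\end{equation}
Now $S$ is the trace of $G$ relative to the form $\sum t_jz_j^2$, and $G\ge0$. Hence (\ref{trace}) is nonnegative. By Lemma \ref{nakano}, it vanishes for every tuple, and $q_{dr,c}=-q_{cr,d}$ for all $r,c,d$. The second condition says that
\begin{equation}\label{alt}
\phi([x,x'],\dots;x'')\text{ is alternating in }x,x',x''.
\end{equation}

\textbf{Claim 1}. \emph{$\phi$ vanishes if two of its first $k$ arguments lie in $[\mn,\mn]$.}

By (\ref{alt}), $\phi([x,x'],[y,y'],\dots;x'')$ is alternating in all five variables. So it is unchanged when the two brackets are exchanged. But this exchange also reverses its sign.

Call a tuple \emph{active} if some $\phi_j\ne0$, and call an entry \emph{simple} if $\g_j$ is a simple root. The basis vectors that are not simple span $[\mn,\mn]$.

\textbf{Claim 2}. \emph{In an active tuple exactly one entry is not simple, and the $\g_j$ span a space of dimension at most $2$.}

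Since (\ref{trace}) vanishes at $z\ne0$, the largest eigenvalue of $G$ equals its trace, with eigenvector $z$. So $G$ has rank at most $1$, and Lemma \ref{quad} bounds the dimension. By Claim 1 and $k\ge2$, some entry is simple. For a simple entry, $\kappa_j=(\g_j|\g_j)-(\b|\g_j)>0$. So $G=(\sum c_jz_j)^2\ne0$ with $c_j^2=\kappa_j$, and $(\phi_j)$ is a nonzero multiple of $(c_j)$.

Thus $\phi_j\ne0$ for every simple entry. By Claim 1, at most one entry is not simple. If all entries were simple, all $\phi_j$ would be nonzero. As $k\ge2$, the entries would then be distinct and would span a space of dimension at least $3$. This proves Claim 2.

Suppose that $u\ne0$. By Claim 2 and its proof, $\phi([e_i,x],e_p,\dots;e_r)\ne0$ for some $i,p,r\in I$ and some root vector $x$. By (\ref{alt}), also $\phi([e_i,e_r],e_p,\dots;x)\ne0$. Claim 2 now shows that $x$ is simple, say $x=e_m$, and $i,m,r$ are distinct by (\ref{alt}). The roots $\a_i+\a_m,\a_p,\a_r$ span a plane, so $p=r$. The roots $\a_i+\a_r,\a_p,\a_m$ span a plane, so $p=m$. This is a contradiction.
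\end{proof}

We can now state the result of this section, over any $F$.

\begin{thm}\label{T4}
Let $A$ be symmetrizable of indefinite type. Then $H^k(\mn,\mg)$ is the direct sum of the following weight spaces:

{\rm(i)} a copy of $\mc$ in weight $w\rho-\rho$, for each $w$ of length $k$;

{\rm(ii)} a copy of $\B_\b$ in weight $w(\rho-\b)-\rho$, for each $\b\in C$ and each $w$ of length $k-1$.

\noindent Moreover, {\rm(\ref{main})} and {\rm(\ref{dimB})} hold.
\end{thm}

\begin{proof}
By (\ref{bott}) and Lemma \ref{inner}, it suffices to compute (\ref{dual}) for $\b\in C$. It vanishes for $k=0$ because $\b$ is not simple, and for $k\ge2$ by Lemma \ref{vanish}.

A $1$-cocycle with values in $\mn^*$ is a bilinear form $\psi$ satisfying
$$\psi([x,y],z)=\psi(x,[y,z])-\psi(y,[x,z]).$$
Adding the same equation with $y$ and $z$ exchanged shows that the symmetric part of $\psi$ is invariant. Coboundaries are alternating, so we get a map $H^1(\mn,\mn^*)_{-\b}\to\B_\b$, as in \cite{LL}. Its kernel is $H^2(\mn,F)_{-\b}$, which is zero because $\rho-\b\notin W\rho$. It is surjective: if $B\in\B_\b$ and $D$ is the height derivation, then $B(Dx,y)$ is a cocycle with symmetric part $\frac12(\hgt\b)B$.

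This proves (i) and (ii). The Euler characteristic of the finite complex $K(\mg;\rho-\b)$ gives (\ref{dimB}). Formula (\ref{main}) follows because $H^k(\mn,L(\lambda))$ is the sum of one line of weight $w(\lambda+\rho)-\rho$ for each $w$ of length $k$ \cite{GL}.
\end{proof}

\noindent\textbf{Remark 3}. For $E_{10}$ and the null root $\delta$ of $E_9$, formula (\ref{dimB}) gives $\dim\B_\delta=9-8=1$. In general it bounds the multiplicity of $\b\in C$ from above by an alternating sum of multiplicities of smaller roots.

\section{The prolongation of $\mn$}

Grade $\mn$ by height. Its \emph{Tanaka prolongation} \cite{Ta} is $\mfp=\bigoplus_{m\in\mathbb Z}\mfp_m$, where $\mfp_m=\mn_m$ for $m>0$. For $m\le0$, the space $\mfp_m$ is defined recursively as the space of derivations $\mn\to\bigoplus_{j>m}\mfp_j$ of degree $m$. The usual inductive definition of the bracket does not require $\dim\mn<\infty$. It makes $\mfp$ the largest graded Lie algebra with positive part $\mn$ in which no nonzero element of degree $\le0$ commutes with $\mn$.

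Put $\bar\mg=\mg/\mc$. By Lemma \ref{inner}(c), the cohomology $H^*(\mn,\bar\mg)$ consists of part (ii) of Theorem \ref{T4}. In particular $H^0(\mn,\bar\mg)=0$, so $\bar\mg\subset\mfp$.

\begin{thm}\label{T5}
Let $A$ be symmetrizable of indefinite type. Then $\mfp$ is an integrable $\mg$-module with $H^*(\mn,\mfp)=0$, and there is an exact sequence of $\mg$-modules
$$0\to\mg/\mc\to\mfp\to\bigoplus_{\b\in C}\B_\b\otimes L(-\b)\to0.$$
Infinitely many of the spaces $\B_\b$ are nonzero. If $A$ is nonsingular, then $\mfp$ is a simple Lie algebra.
\end{thm}

\begin{proof}
\textbf{Step 1}: \emph{construction of an extension $E$.} Let $Z=\bigoplus_{\b\in C}H^1(\mn,\bar\mg)_{-\b}$, with $\mn$ acting by zero. A choice of homogeneous cocycles gives an extension of $\mb$-modules $0\to\bar\mg\to X\to Z\to0$. Induce it to $\mg$ and push out along $U(\mg)\otimes_{U(\mb)}\bar\mg\to\bar\mg$. We get an extension $E'$ of a direct sum of highest weight Verma modules by $\bar\mg$.

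Let $x\in X$ lift an element of a weight basis of $Z$, of weight $\lambda$. Fix $i$ and put $n=\lambda(\a_i^\vee)\ge0$. The map $e_i:\bar\mg_\lambda\to\bar\mg_{\lambda+\a_i}$ is surjective, so there is $x_i\in x+\bar\mg_\lambda$ with $e_ix_i=0$. We claim that $\mn$ kills $f_i^{n+1}x_i$. This is clear for $e_i$. For $j\ne i$, the vector $e_jx_i\in\bar\mg$ has $\mathfrak{sl}_2$-weight $n+a_{ij}$, and the Serre relation shows that it is killed by $e_i^{1-a_{ij}}$. Hence it is killed by $f_i^{n+1}$, which proves the claim.

The submodule generated by all the vectors $f_i^{n+1}x_i$ has only negative weights. It meets $\bar\mg$ trivially, since $H^0(\mn,\bar\mg)=0$. Let $E$ be the quotient of $E'$ by this submodule. By \cite[Corollary 10.4]{K1},
$$E/\bar\mg=\bigoplus_{\b\in C}\B_\b\otimes L(-\b),$$
and so $E$ is integrable.

\textbf{Step 2}: \emph{$H^*(\mn,E)=0$.} In dominant weights, the cohomology of $E/\bar\mg$ is $Z$ in degree $0$. By Theorem \ref{T4}, that of $\bar\mg$ is $Z$ in degree $1$. The connecting map is an isomorphism by construction. Now apply (\ref{bott}).

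\textbf{Step 3}: \emph{$E\simeq\mfp$.} The positive part of $E$ is $\mn$. The vanishing of $H^0$ and $H^1$ identifies $E_m$ with the space of derivations $\mn\to E$ of degree $m$. For $m\le0$ this is the recursion that defines $\mfp$. We obtain an isomorphism of graded $\mn$-modules that is the identity on $\bar\mg$.

Compare the two actions of an element $y$, first for $y\in\mh$ and then for $y=f_i$. Their difference commutes with $\mn$ and vanishes in positive degrees. Since $H^0(\mn,E)=0$, it vanishes in all degrees by downward induction. So the isomorphism is $\mg$-linear.

\textbf{Step 4}: \emph{the spaces $\B_\b$.} Since $A$ is not of finite type, there are a subset $J\subset I$ and an affine GCM $A'$ on $J$ with $|a'_{ij}|\le|a_{ij}|$. This is the usual elimination of diagrams in the classification of finite types. The Serre presentation gives a surjection from $\mn$ onto the nilradical $\mn'$ of $A'$.

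Let $A'$ have type $X_N^{(r)}$ and null root $\delta$, and realize $\mn'$ in a loop algebra \cite[Chapters 7 and 8]{K1}. For $k\ge1$ the formula
$$(x\otimes t^a,\ y\otimes t^b)\mapsto\delta_{a+b,kr}(x|y)$$
defines a nonzero invariant symmetric form on $\mn'$. Its pullback lies in $\B_{kr\delta}$. The vector $kr\delta$ has connected support and is nonpositive on all simple coroots of $A$. So it belongs to $C$ \cite[Theorem 5.4]{K1}.

\textbf{Step 5}: \emph{simplicity.} Let $A$ be nonsingular, so that $\mg$ is simple. A nonzero ideal of $\mfp$ is a sum of weight spaces. It meets $\mn$ because $H^0(\mn,\mfp)=0$, and so it contains $\mg$. It then contains the zero weight space $\mh$, and hence all the other weight spaces of $\mfp$.
\end{proof}

\noindent\textbf{Remark 4}. Two cases are left open. For non-symmetric $A$ and $k\ge3$, Theorem \ref{T1} reduces $H^k(\mn,\mn)$ to a finite computation, but we do not give a closed formula. For non-symmetrizable $A$, the groups $H^*(\mg;\rho-\b)$ with $\b\in C$ are not determined here.

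\end{document}
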